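\documentclass[10pt,journal,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Sharp Error Rates\\ for $\ell_1$-norm Support Vector Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constants, the worst-case error of the $\ell_1$-SVM trained on $m$ Gaussian points in $\R^d$ that are labelled by a vector from an $\ell_1$-ball. The result covers all sample sizes and all scalings $r\ge1$ of the data, and it answers a question of Kolleck and Vyb\'\i ral. With the right scaling the $\ell_1$-SVM is minimax optimal, logarithmic factor included. For $s$-sparse classifiers its error is at most of order $\min\{(s\log(ed/s)/m)^{2/3},d/m\}$, which improves the known decay $m^{-1/2}$, and no choice of the parameters does better in general. A related linear program attains the optimal order $s\log(ed/s)/m$. The proofs rest on Gordon's comparison theorem.
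\end{abstract}

\section{Introduction}\label{sec:1}

\subsection{Support Vector Machines}

Given points $x_1,\dots,x_m\in\R^d$ with labels $y_i\in\{-1,+1\}$, a soft margin support vector machine (SVM) \cite{CoVa} minimizes the hinge loss over a ball. If only a few of the $d$ features are expected to matter, one takes an $\ell_1$-ball \cite{BM,ZRHT}. This gives the $\ell_1$-SVM
\begin{equation}\label{eq:svm}
\min_{w\in\R^d}\sum_{i=1}^m[1-y_i\ip{x_i}{w}]_+\quad\text{subject to}\quad\|w\|_1\le R.
\end{equation}

\subsection{Earlier work on the $\ell_1$-SVM}

Kolleck and Vyb\'\i ral \cite{KV} studied \eqref{eq:svm} for $x_i\sim\mathcal N(0,r^2\mathrm{Id})$ and $y_i=\sgn\ip{x_i}{a}$, where $\|a\|_2=1$ and $\|a\|_1\le R$. Their main theorem says that, for small $\eps$ and large $r$,
\begin{equation}\label{eq:KV}
m\ge C\eps^{-2}r^2R^2\log d
\end{equation}
samples determine the direction of $a$ up to an error $C(\eps+1/r)$. The best $r$ yields the decay $m^{-1/4}$. They asked whether the dependence on $\eps$ and $r$ is optimal. Genzel and Stollenwerk \cite{GS} treated general convex constraints and reached $m^{-1/2}$ for sparse $a$. We know of no faster rate for \eqref{eq:svm}.

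More is known about other methods of 1-bit compressed sensing. On the class $\|a\|_1\le R$, the error $(R^2/m)^{1/3}$ is attained up to logarithms by AdaBoost and the hard margin $\ell_1$-SVM \cite{CKLG}, and by projected gradient descent \cite{CY}. Chen, Mazumdar and Yuan \cite{CMY} recently proved the lower bound $c(R^2/(m\sqrt{\log m}))^{1/3}$ for uniform recovery on this class. For $s$-sparse vectors the optimal error is $s/m$ up to logarithms \cite{JLBB}, and the non-convex method of binary iterative hard thresholding attains it \cite{MM,CM}. The hard margin $\ell_1$-SVM does not profit from sparsity: Stojanovic, Donhauser and Yang \cite{SDY} showed that its exponent remains $1/3$.

\subsection{Main results}

Theorem \ref{theo:main} gives the worst-case error of \eqref{eq:svm} up to constants. For $r^2R^2\le d$ it is of order
\[
\frac1r+\frac{r^2R^2}{m}\log\frac{ed}{r^2R^2},
\]
as long as this is at most one. So $\eps^{-2}$ in \eqref{eq:KV} can be replaced by $\eps^{-1}$ and the logarithm can be reduced, while the term $1/r$ has to stay. Upper bounds of this shape, with more logarithms, are familiar from margin theory, cf.\ \cite{SST}. The exact form lets us identify the minimax rate on the class $\|a\|_1\le R$ and show that \eqref{eq:svm} attains it (Corollary \ref{cor:minimax}). For the recovery of a fixed vector, this closes the logarithmic gap between \cite{CKLG,CY} and \cite{CMY}.

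For $s$-sparse classifiers, Theorem \ref{theo:sparse} shows that the optimally tuned $\ell_1$-SVM has worst-case error of order
\[
\min\Bigl\{\Bigl(\frac{s\log(ed/s)}{m}\Bigr)^{2/3},\ \frac dm\Bigr\}.
\]
This is faster than the rate of \cite{GS}. It also shows that in high dimensions \eqref{eq:svm} cannot reach the optimal order $s\log(ed/s)/m$. Theorem \ref{theo:LP} shows that the linear program of Plan and Vershynin \cite{PV1} does reach it.

\subsection{Organization}

Section \ref{sec:2} fixes the setting, states four auxiliary theorems and deduces the main results from them. Section \ref{sec:3} proves the auxiliary theorems. As in \cite{SDY}, we condition on the component of the data along $a$ and apply Gordon's theorem \cite{Go,TOH} to the rest. Section \ref{sec:4} deals with the linear program.

\subsection{Notation}

We write $B_1,B_2$ for the unit balls of $\ell_1$ and $\ell_2$ in $\R^d$, $e_j$ for the canonical basis, and $\one$ for the vector of ones. The positive part $[\cdot]_+$ acts coordinatewise. The letters $C,c$ denote positive absolute constants that may change from line to line, and $C_K,c_K$ may depend on a parameter $K$. Numbered constants are fixed. We put
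\[
D(x)=x\log(ed/x)\quad(1\le x\le d),\qquad D(x)=d\quad(x\ge d).
\]
This function is nondecreasing and concave, $D(x)/x$ is nonincreasing, and
\begin{equation}\label{eq:D}
\log d\le D(x)\le x\log(d/s)+s\qquad(x\ge1,\ 1\le s\le d).
\end{equation}

\section{$\ell_1$-norm support vector machines}\label{sec:2}

We absorb the factor $r$ into $w$ and work in the following setting.

\medskip\noindent\framebox{\parbox{0.97\columnwidth}{
{\bf Standing assumptions:}
\begin{enumerate}
\item[(i)] $\|a\|_2=1$, $\|a\|_1\le R$ and $r\ge1$. We put $\rho=rR$, $n=m/r$ and $D_\rho=D(\rho^2)$.
\item[(ii)] $x_i=r\tilde x_i$ with independent $\tilde x_i\sim\mathcal N(0,\mathrm{Id})$, and $y_i=\sgn\ip{x_i}{a}$.
\item[(iii)] $L(w)=\sum_i[1-y_i\ip{\tilde x_i}{w}]_+$. A \emph{minimizer} is a minimizer of $L$ on $\rho B_1$, that is, $r$ times a solution of \eqref{eq:svm}.
\item[(iv)] $\err(w)=\|a-w/\|w\|_2\|_2$ and $\err(0)=2$. By $\cE$ we denote the supremum of $\err(w)$ over all minimizers.
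\item[(v)] Vectors are decomposed as $w=\mu a+v$ with $v\perp a$.
\end{enumerate}}}\medskip

The minimizers depend on $r$ and $R$ only through $\rho$. Hence we may always replace $(r,R)$ by $(\rho/\|a\|_1,\|a\|_1)$, which we call \emph{normalizing}. We begin with two upper estimates.

\begin{theo}\label{theo:loc}
There is $C_0\ge1$ with the following property. If $1\le q\le r$ and $m/q\ge C_0D_\rho$, then with probability at least $1-Ce^{-cm/q}$ every minimizer satisfies $\mu\ge q/2$ and $\err(w)\le C/q$.
\end{theo}

\begin{theo}\label{theo:up}
Let $a$ be $s$-sparse, $R=\|a\|_1$ and $m\ge Cr^3R^2\log(d/s)$. Then with probability at least $1-Ce^{-cD(s)}$,
\[
\cE\le C\Bigl(\frac{\sqrt s}{r^2R}+\sqrt{\frac{s}{mr}}+\frac{D(s)}m\Bigr).
\]
\end{theo}

The lower estimates reflect three sources of error: the bias caused by the constraint, the randomness of the sample, and the non-uniqueness of the minimizer. For $2\le s\le d$ and $0<\beta\le1/2$ let
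\[
a_{s,\beta}=\sqrt{1-\beta^2}\,e_1+\beta f,\qquad f=(e_2+\dots+e_s)/\sqrt{s-1}.
\]
Note that $\sqrt s/2\le\|a_{s,1/2}\|_1\le\sqrt s$.

\begin{theo}\label{theo:low}
There are constants $C_1,C_2\ge1$ such that, for every $K\ge1$, each of the following bounds holds with probability at least $1/2$.
\begin{enumerate}
\item Let $a=a_{s,\beta}$ and $R=\|a\|_1$. If $D_\rho\le Kn$, $m\ge C_0D_\rho$, $m\ge C_Kr^3$ and $\sqrt{s-1}\le4\beta r^2R$, then
\[\cE\ge c_K\sqrt s/(r^2R).\]
\item Let $a=a_{s,1/2}$ with $s\le d/2$, $R=\|a\|_1$ and $\tau^2=n/\rho^2$. If $d\ge C_K$, $D_\rho\le Kn$ and $s\tau^2\le Kd$, then
\[\cE\ge c_K\,b/\sqrt{mrd},\qquad\text{where }b=\bigl\lfloor\min\{\rho^2,\,de^{-C_2(1+\tau^2)}\}\bigr\rfloor.\]
\item Let $a$ have at most $d/2$ nonzero entries. If $d\ge C$ and $D_\rho\ge C_1n$, then
\[\cE\ge c\min\{1,D_\rho/m\}.\]
\end{enumerate}
\end{theo}

The last ingredient applies to every estimator, that is, to every measurable function of the data.

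\begin{theo}\label{theo:fano}
Let $d\ge C$, $1\le k\le d$, $0<\theta\le1/2$ and $m\theta\le cD(k)$. For every estimator $\hat a$ there is a unit vector $a$ with at most $\lceil k/32\rceil+1$ nonzero entries and $\|a\|_1\le1+\theta\sqrt k$, such that $\err(\hat a)\ge\theta/2$ with probability at least $1/2$.
\end{theo}

These four theorems lead to the main result.

\begin{theo}\label{theo:main}
Let $r\ge1$, $k=\min\{r^2R^2,d\}$ and
\[
\delta=\frac{\sqrt k}{r^2R}+\sqrt{\frac{k\log(ed/k)}{mr}}+\frac{k\log(ed/k)}{m}.
\]
\begin{enumerate}
\item Under the standing assumptions, $\cE\le C\delta$ with probability at least $1-C\exp(-ck\log(ed/k))$.
\item If $d\ge C$ and $2\le R\le\sqrt d$, there is a unit vector $a$ with $\|a\|_1\le R$ for which $\cE\ge c\min\{1,\delta\}$ with probability at least $1/2$.
\end{enumerate}
\end{theo}

\begin{remark}
\begin{enumerate}
\item If $r^2R^2\le d$, then $\delta$ is comparable to $1/r+D_\rho/m$. Thus $m\ge\eps^{-1}r^2R^2\log(ed/(r^2R^2))$ samples give the error $C(\eps+1/r)$.
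\item The quantity bounded in \cite{KV} is $\err/(1-\err^2/2)$. It is comparable to $\err$ when $\err\le1$.
\item The minimizer need not be unique. The upper bounds hold for all minimizers, and the lower bounds concern the worst one.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Theorem \ref{theo:main}]
1) Theorem \ref{theo:loc} with $q=\min\{r,m/(C_0D_\rho)\}$ gives
\begin{equation}\label{eq:basic}
\cE\le C(1/r+D_\rho/m)
\end{equation}
with the stated probability; for $q<1$ this is trivial. That settles the case $\rho^2\le d$. If $\rho^2>d$, we normalize and use Theorem \ref{theo:up} with $s=d$. Normalizing does not increase any of the three terms.

2) We have $r\delta=\sqrt k/\rho+\sqrt{D_\rho/n}+D_\rho/n$. Fix a large absolute constant $K_0$ and distinguish four cases.

\emph{Case 1: $D_\rho\ge C_1n$.} Here $\delta\le3D_\rho/m$, and we apply Theorem \ref{theo:low}.3 to $a=e_1$.

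\emph{Case 2: $n/K_0\le D_\rho<C_1n$.} Here $\delta\le C/r$. We apply Theorem \ref{theo:fano} to the minimizer of least Euclidean norm, with $\theta=c'/r$ and $c'$ small. The resulting vector has $\|a\|_1\le1+c'R\le R$.

\emph{Case 3: $n\ge K_0\max\{D_\rho,\rho^2\}$.} Here $D_\rho/n\le k/\rho^2$, so $\delta\le3\sqrt k/(r^2R)$. Take $a=a_{s,\beta}$ with $s=\lfloor k\rfloor$ and $\beta=R/(4\sqrt{s-1})$. Since $s-1\ge k/2\ge R^2/2$, we have $\beta\le1/2$ and $R/4\le\|a\|_1\le R$. Normalizing therefore multiplies $r$ by at most $4$. The first three hypotheses of Theorem \ref{theo:low}.1 hold with $K=1$ if $K_0$ is large, because $m/r^3=nR^2/\rho^2\ge K_0$. The fourth follows from $s\le\rho^2$. We obtain $\cE\ge c\sqrt s\,\|a\|_1/\rho^2\ge c\delta$.

\emph{Case 4: $K_0D_\rho\le n<K_0\rho^2$.} Now $k\le D_\rho<\rho^2$, so $k=D_\rho=d$ and $\delta\le C\sqrt{d/(mr)}$. Take $a=a_{s,1/2}$ with $s=\lfloor R^2/2\rfloor$, so that again $R/4\le\|a\|_1\le R$. After normalizing, Theorem \ref{theo:low}.2 applies with $\tau^2\le K_0$ and $b\ge cd$, and gives $\cE\ge c\delta$.
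\end{proof}

\begin{cor}\label{cor:minimax}
Let $d\ge C$, $R\ge2$ and $m\ge D(R^2)$, and define $r_0\ge1$ by $r_0D(r_0^2R^2)=m$. For $r=r_0$ we have $\cE\le C/r_0$ with probability at least $1-Ce^{-cm/r_0}$. Conversely, for every estimator there is a unit vector $a\in RB_1$ for which the error is at least $c/r_0$ with probability at least $1/2$. Up to constants, $1/r_0$ equals
\[
\Bigl(\frac{R^2}{m}\log\frac{ed}{(mR)^{2/3}}\Bigr)^{1/3}\quad\text{if }mR\le d^{3/2},\qquad\qquad\frac dm\quad\text{if }mR\ge d^{3/2}.
\]
\end{cor}
\begin{proof}
Use \eqref{eq:basic}, and Theorem \ref{theo:fano} with $k=\min\{r_0^2R^2,d\}$ and $\theta=c'/r_0$. If $mR\ge d^{3/2}$, then $r_0=m/d$. Otherwise $k=(mR/\Lambda)^{2/3}$ with $\Lambda=\log(ed/k)$. Hence $\Lambda-\frac23\log\Lambda=\log(ed/(mR)^{2/3})$, and the left side is comparable to $\Lambda$.
\end{proof}

For sparse classifiers the rate is faster, and again it can be determined exactly.

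\begin{theo}\label{theo:sparse}
Let $m\ge Cs\log(ed/s)$ and $\delta_s=\min\{(s\log(ed/s)/m)^{2/3},\,d/m\}$.
\begin{enumerate}
\item Let $a$ be $s$-sparse and $R=\|a\|_1$. For one of the choices $r=c\,(m/(R^2\log(ed/s)))^{1/3}$ and $r=m/d$, according to which term is the minimum in $\delta_s$, we have $\cE\le C\delta_s$ with probability at least $1-Ce^{-cD(s)}$.
\item Let $d\ge C$, $2\le s\le d/2$ and $a=a_{s,1/2}$. For all $r\ge1$ and $R\ge\|a\|_1$ we have $\cE\ge c\delta_s$ with probability at least $1/2$.
\end{enumerate}
\end{theo}
\begin{proof}
1) For the first choice use Theorem \ref{theo:up} and $R\le\sqrt s$. For the second use Theorem \ref{theo:loc} with $q=m/(C_0d)$; the claim is trivial if $q<1$.

2) We normalize, so that $\sqrt s/2\le R\le\sqrt s$. Put $\Lambda=\log(ed/s)$ and $r_*=(m/(s\Lambda))^{1/3}$, so that $\delta_s=\min\{r_*^{-2},d/m\}$. Fix a large absolute constant $K_0$.

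\emph{Case 1: $r\le K_0r_*$.} By \eqref{eq:D}, $D_\rho\le r^2s\Lambda$. Hence $D_\rho\le K_0^3n$ and $D_\rho\le K_0^2m/r_*$. Also $m/r^3\ge K_0^{-3}\log d$. Since $r_*$ and $d$ are large, Theorem \ref{theo:low}.1 applies and gives $\cE\ge cr^{-2}\ge cr_*^{-2}$.

\emph{Case 2: $r>K_0r_*$ and $D_\rho\ge C_1n$.} Here $\rho^2\ge r_*^2s$. If $r_*^2s\ge d$, then $D_\rho=d$. Otherwise
\[
D_\rho\ge r_*^2s\log\frac{ed}{r_*^2s}\ge\frac{r_*^2s\Lambda}{1+2\log r_*}\ge\frac{m}{2r_*^2}.
\]
In both cases Theorem \ref{theo:low}.3 gives the claim.

\emph{Case 3: $r>K_0r_*$ and $D_\rho<C_1n$.} Now $\tau^2=n/\rho^2\le4\Lambda/K_0^3$. In particular $s\tau^2\le D(s)\le d$, and Theorem \ref{theo:low}.2 applies.

If $\tau<1$, then $D_\rho<C_1\rho^2$ forces $\rho^2\ge cd$. So $b\ge cd$ and $n\ge cd$, and $\cE\ge c\sqrt{d/(mr)}\ge cd/m$.

Let $\tau\ge1$, so that $r\le(4\Lambda)^{1/3}r_*$. We have $\rho^2\ge d^{0.9}s^{0.1}$, because otherwise $\rho^2\Lambda/10\le D_\rho<C_1n$, which contradicts the bound on $\tau$. The same bound on $\tau$ then yields $b\ge cd^{0.9}s^{0.1}$. Therefore
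\[
\cE^2\ge c\,\frac{s\,(d/s)^{0.8}}{mr}\ge c\,\frac{s\Lambda^{4/3}}{m\Lambda^{1/3}r_*}=c\,r_*^{-4}.\qedhere
\]
\end{proof}

\begin{remark}
Let $a=a_{s,1/2}$, $R=\|a\|_1$ and $d\ge m$. By Theorem \ref{theo:up} and Case 1, the error is of order $r^{-2}$ for $r\le cr_*$. For $r\ge Cr_*$ we have $D_\rho\ge D(r_*^2s)\ge m/(3r_*)$, so Theorem \ref{theo:low}.3 gives $\cE\ge c/r_*$. Thus the exponent drops from $2/3$ to at most $1/3$ while $r$ grows by a constant factor. The latter is the exponent of the hard margin solution \cite{SDY}.
\end{remark}

\section{Proofs}\label{sec:3}

\subsection{Preliminaries}

Clearly $\err(w)\ge\|v\|_2/\|w\|_2$, and $\err(w)\le\|v\|_2/\mu$ if $\mu>0$. Suppose that $a$ has support $S$ with $|S|\le s$ and that $R=\|a\|_1$. For $w\in\rho B_1$, the inequality $\|w\|_1\ge\ip{\sgn a}{w}+\|w_{S^c}\|_1$ gives
\begin{equation}\label{eq:cone}
(r-\mu)R\ge\|v_{S^c}\|_1-\sqrt s\,\|v\|_2.
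\end{equation}
If $\err(w)\le\theta\le1/4$, then $\|v\|_2\le2\theta\mu$. Together with \eqref{eq:cone} this shows that
\begin{equation}\label{eq:convert}
\err(w)\le\theta\le R/(4\sqrt s)\quad\Longrightarrow\quad\mu\le2r\ \text{ and }\ \|v\|_2\le4r\theta.
\end{equation}

Let $t_i=|\ip{\tilde x_i}{a}|$. These variables have density at most $1$, and at least $c$ on $[0,1]$. The projection of $y_i\tilde x_i$ onto $a^\perp$ is Gaussian and independent of $t_i$. After adding an independent Gaussian multiple of $a$ to it, we can write
\[
y_i\ip{\tilde x_i}{w}=\mu t_i+\ip{h_i}{v},
\]
where the $h_i$ are the rows of a standard Gaussian $m\times d$ matrix $H$ that is independent of $t=(t_i)$. Throughout, $\gamma\in\R^m$ and $g\in\R^d$ are further independent standard Gaussian vectors.

We use Gaussian concentration for Lipschitz functions, and the width estimate \cite{GLMP,PV2}
\begin{equation}\label{eq:width}
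c\sqrt{D(\rho^2)}\le\E\sup_{u\in\rho B_1\cap B_2}\ip gu\le C\sqrt{D(\rho^2)}\qquad(\rho\ge1).
\end{equation}
Let $\A=\{\alpha\in\R^m:\alpha\ge0,\ \|\alpha\|_2=1\}$. We need Gordon's theorem in the following form.

\begin{lemma}[\cite{Go}, see also \cite{TOH}]\label{lem:gordon}
Let $\W\subset\R^d$ be compact and let $\psi$ be continuous on $\W\times\A$. Put $G=\ip{\alpha}{Hv}+\psi(w,\alpha)$ and $G'=\|v\|_2\ip\gamma\alpha+\ip gv+\psi(w,\alpha)$. Then
\[
\P\bigl(\min_w\max_\alpha G\le0\bigr)\le2\,\P\bigl(\min_w\max_\alpha G'\le0\bigr),
\]
and the same holds with $\min_\alpha\max_w$ on both sides.
\end{lemma}

Indeed, if $\|v\|_2$ times an independent standard normal variable is added to $G$, its covariance exceeds that of $G'$ by $(\|v\|_2\|v'\|_2-\ip v{v'})(1-\ip\alpha{\alpha'})$. This is nonnegative and vanishes if $w=w'$ or $\alpha=\alpha'$, which are the hypotheses of \cite{Go}. The factor $2$ comes from restricting to negative values of the added variable.

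For $\ell\ge0$, $p\in\R^m$ and compact $\W$ we define
\[
\Psi_\ell(p)=\max_{\alpha\in\A}\bigl(\ip\alpha p-\ell\|\alpha\|_\infty\bigr),\qquad
\xi(\W,\ell)=\min_{w\in\W}\bigl(\Psi_\ell(\one-\mu t-\|v\|_2\gamma)-\ip gv\bigr).
\]
The function $\Psi_\ell$ is $1$-Lipschitz, and $\Psi_0(p)\le\|[p]_+\|_2$.

\begin{lemma}\label{lem:comp}
Conditionally on $t$, on which $\ell$ may depend,
\begin{enumerate}
\item $\P(\min_\W L\le\ell)\le2\P(\xi(\W,\ell)\le0)$;
\item $\P(\min_\W L>\ell)\le2\P(\xi(\W,\ell)\ge0)$ if $\W$ is convex.
\end{enumerate}
\end{lemma}
\begin{proof}
If $L(w)\le\ell$, then $\Psi_\ell(\one-\mu t-Hv)\le0$. So 1) follows from Lemma \ref{lem:gordon} and the symmetry of Gaussian vectors.

For 2), write $L(w)=\max_{\alpha\in[0,1]^m}\ip{\alpha}{\one-\mu t-Hv}$. If $\min_\W L>\ell$, the minimax theorem gives $\alpha\in[0,1]^m$ with $\ip{\alpha}{\one-\mu t-Hv}>\ell\ge\ell\|\alpha\|_\infty$ on all of $\W$. By homogeneity there is such an $\alpha$ in $\A$, with right side $\ell\|\alpha\|_\infty$. Now apply the second form of Lemma \ref{lem:gordon} and use $\max\min\le\min\max$.
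\end{proof}

For $q\ge1$ and $0\le\eta\le1$ let $J=\{i:qt_i+\eta\gamma_i<1\}$ and
\[
N=|J|,\qquad M=\sum_{i\in J}t_i,\qquad A=\sum_{i=1}^m\bigl([1-qt_i-\eta\gamma_i]_+-[1-qt_i]_+\bigr).
\]
Choosing $\alpha=\one_J/\sqrt N$, we see that
\begin{equation}\label{eq:dual}
\Psi_{L(qa)}(\one-\mu t-\eta\gamma)\ge\bigl(A+(q-\mu)M\bigr)/\sqrt N.
\end{equation}
For $\eta=0$, the vector $\bar h=N^{-1/2}\sum_{i\in J}h_i$ is standard Gaussian given $t$. By convexity,
\begin{equation}\label{eq:linear}
L(w)\ge L(qa)+(q-\mu)M-\sqrt N\ip{\bar h}{v}\qquad(w\in\R^d).
\end{equation}

\begin{lemma}\label{lem:sums}
Let $n_q=m/q$. With probability at least $1-Ce^{-cn_q}$, both $N$ and $qM$ lie in $[cn_q,Cn_q]$. With probability at least $1-2e^{-cn_q\eta^2}$, we have $A\ge cn_q\eta^2$.
\end{lemma}
\begin{proof}
The summands of $N$, $qM$ and $A/\eta$ are bounded in modulus by $(1+|\gamma_i|)\one\{qt_i\le1+|\gamma_i|\}$. The $j$-th moment of this variable is at most $j!\,C^j/q$. By Bernstein's inequality, each of the three sums is within $un_q$ of its mean with probability at least $1-2e^{-cn_qu^2}$, for $0<u\le1$.

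The event $\{1/2<qt_i<1,\ \gamma_i\le0\}$ has probability at least $c/q$, so $\E N$ and $q\E M$ are of order $n_q$. Finally, $\E[x-\eta\gamma_1]_+-[x]_+=\E[\eta\gamma_1-|x|]_+$ for real $x$. Hence
\[
\E A\ge cn_q\int_0^1\E[\eta\gamma_1-x]_+\,dx\ge cn_q\eta^2.
\]
We take $u=c'$ for the first two sums and $u=c'\eta$ for the third.
\end{proof}

\subsection{Upper estimates}

\begin{proof}[{\bf Proof of Theorem \ref{theo:loc}}]
For a small absolute constant $\kappa\le1$ let
\[
\mathcal B=\{w\in\rho B_1:\ q/2\le\mu\le(1+\kappa)q,\ \|v\|_2\le1\}.
\]
On $\mathcal B$ we have $\|v\|_1\le3\rho$. If $C_0$ is large, \eqref{eq:width} shows that $\sup_{\mathcal B}\ip gv\le\kappa\sqrt{n_q}$ with probability at least $1-e^{-cn_q}$. The same holds for $\bar h$.

Let $\W$ be the part of $\mathcal B$ where $\|v\|_2=1$. By \eqref{eq:dual} and Lemma \ref{lem:sums} with $\eta=1$,
\[
\xi(\W,L(qa))\ge(A-\kappa qM)/\sqrt N-\kappa\sqrt{n_q}>0
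\]
with probability at least $1-Ce^{-cn_q}$, provided that $\kappa$ is small. By Lemma \ref{lem:comp}.1, $L>L(qa)$ on $\W$ with a probability of the same form. On the part of $\mathcal B$ where $\mu=q/2$, \eqref{eq:linear} and Lemma \ref{lem:sums} give $L(w)-L(qa)\ge cn_q-C\kappa n_q>0$.

Let $w$ be a minimizer. Since $qa\in\rho B_1$, we have $L\le L(qa)$ on the segment from $qa$ to $w$. So this segment avoids both parts of $\mathcal B$ just considered. If $w\in\mathcal B$, then $\mu\ge q/2$ and $\|v\|_2/\mu\le2/q$. Otherwise $w=qa+\lambda(w'-qa)$, where $\lambda\ge1$, $w'\in\mathcal B$ and $\ip{w'}{a}=(1+\kappa)q$. Then $\mu=q+\lambda\kappa q$ and $\|v\|_2\le\lambda$, so $\|v\|_2/\mu\le1/(\kappa q)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo:up}}]
For a large absolute constant $K$ put $\eta=K(\sqrt s/\rho+\sqrt{s/n})$. We have to show that $\cE\le C(\eta/r+D(s)/m)$. The hypothesis reads $n\ge C\rho^2\log(d/s)$. It implies $n\eta^2\ge D(s)$ and, by \eqref{eq:D}, $D_\rho\le n/(2C_0)+s$.

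If $\eta>1$, we use Theorem \ref{theo:loc} with $q=\min\{r,m/(C_0(D_\rho+D(s)))\}$. It gives $\cE\le C(1/r+D(s)/m)$, which is trivial if $q<1$.

Let $\eta\le1$. Then $s\le n/K^2$, so $n\ge C_0D_\rho$, and Theorem \ref{theo:loc} with $q=r$ gives $\mu\ge r/2$ for all minimizers. It remains to prove that $L>L(ra)$ on $\W=\{w\in\rho B_1:\|v\|_2=\eta\}$. By convexity all minimizers then have $\|v\|_2<\eta$, and $\cE\le2\eta/r$.

As in \cite{CRPW}, we split $g$ at the level $\tau_0=\sqrt{2\log(d/s)}$. On $\W$,
\[
\ip gv\le\tau_0\|v_{S^c}\|_1+\eta Z,\qquad Z^2=\sum_{j\in S}g_j^2+\sum_{j\notin S}[|g_j|-\tau_0]_+^2.
\]
Here $Z$ is a $1$-Lipschitz function of $g$, and $\E Z^2\le s+de^{-\tau_0^2/2}=2s$. On the events of Lemma \ref{lem:sums} with $q=r$, the number $\tau_1=M/(R\sqrt N)$ is of order $\sqrt n/\rho$. In particular $\tau_1\ge\tau_0$. By \eqref{eq:dual} and \eqref{eq:cone},
\[
\xi(\W,L(ra))\ge A/\sqrt N-\tau_1\sqrt s\,\eta-\eta Z\ge\eta\bigl(c\sqrt n\,\eta-C\sqrt{ns}/\rho-Z\bigr).
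\]
For large $K$ this is positive with probability at least $1-Ce^{-cn\eta^2}$. Lemma \ref{lem:comp}.1 finishes the proof.
\end{proof}

\subsection{Lower estimates}

\begin{proof}[{\bf Proof of Theorem \ref{theo:low}.1}]
We construct a set $\W_0$ that contains all accurate minimizers, and a disjoint feasible translate $\W_1$ on which the minimal loss is not larger. Put
\[
\sigma=\sqrt{s-1},\qquad\nu=\frac{\sigma}{4R},\qquad\eps=\frac{\kappa\nu}{r},\qquad q=\min\Bigl\{r,\frac m{C_0D_\rho}\Bigr\}.
\]
The small number $\kappa\le1/(4C_0K)$ will be chosen depending on $K$, and the constant in the hypothesis $m\ge C_Kr^3$ is chosen after $\kappa$. All other constants in this proof are independent of $\kappa$.

We have $q\ge1$ and $q\ge r/(C_0K)$. From $\beta\sigma\le R\le\sqrt2\sigma$ we get $\nu\ge1/6$ and $\nu\beta\le1/4$. By hypothesis $\nu\le\beta r^2$, and hence $\nu\le r/2$. It follows that $\eps\le\kappa/2$ and $\eps\le\beta q/4$. Moreover $n\eps^2\ge\kappa^2m/(36r^3)$ is as large as we wish.

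\emph{Step 1: the two sets.} The unit vector $e=\beta e_1-\sqrt{1-\beta^2}f$ is orthogonal to $a$. Let
\[
\W_0=\{w\in\rho B_1:\ q/2\le\mu\le2r,\ \|v\|_2\le\eps/4\},\qquad\W_1=\W_0+\eps(\nu a+e).
\]
These sets are convex, compact and disjoint. We check that $\W_1\subset\rho B_1$. For $w\in\W_0$ and $2\le j\le s$ we have $w_j=\mu\beta/\sigma+v_j\ge2\eps/\sigma+v_j$. So $w_j\ge\eps/\sigma$ for all but at most $\sigma^2/16$ of these $\sigma^2$ indices. Therefore
\[
\|w+\eps e\|_1\le\|w\|_1+\eps\beta-\tfrac78\sqrt{1-\beta^2}\,\eps\sigma\le\|w\|_1-\eps\sigma/4,
\]
while $\|\eps\nu a\|_1=\eps\sigma/4$.

By Theorem \ref{theo:loc}, with probability at least $0.99$ all minimizers have $\mu\ge q/2$. If in addition $\cE\le\eps/(16r)$, then they all lie in $\W_0$; this follows from \eqref{eq:convert}, as $\eps/(16r)\le\beta/16\le R/(4\sqrt s)$. Since $\eps/r\ge c_K\sqrt s/(r^2R)$ once $\kappa$ is fixed, it suffices to prove that
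\begin{equation}\label{eq:goal}
\P\bigl(\min_{\W_1}L\le\min_{\W_0}L\bigr)\ge3/4.
\end{equation}

\emph{Step 2: a good event.} Let $\theta_0=4\eps/q$. There are absolute constants $c_1,c_2$ such that, with probability at least $0.95$, all of the following hold.
\begin{enumerate}
\item[(a)] At least $4c_1n$ indices satisfy $t_i\le1/(6r)$ and $\gamma_i\le0$. At most $c_1n/2$ indices satisfy $t_i\le c_2/r$.
\item[(b)] $\sum_i[2\eps|\gamma_i|-1-qt_i/2]_+^2\le C_Kn\eps^4$, and $\ip ge\ge-4$.
\item[(c)] $\sum_{i:\,t_i\le x}(\gamma_i+\eps)\ge-n\eps$ for all $x\in\R$.
\item[(d)] $\sum_i(1+|\gamma_i|)\one\{|t_i-x|\le\theta_0|\gamma_i|\}\le Cm\theta_0\le C_Kn\eps$ for all $x\in\R$.
\end{enumerate}
Item (a) is Chernoff's bound. In (b), each summand has mean at most $Cq^{-1}\E[2\eps|\gamma_1|-1]_+^3\le C\eps^4/q$, and we use Markov's inequality. For (c), order the indices by $t_i$. Then $\exp(-2\eps\sum_{i\le j}(\gamma_i+\eps))$ is a martingale in $j$, so (c) fails with probability at most $e^{-2n\eps^2}$.

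The sum in (d) is at most $\max_{j\in\mathbb Z}X_j$, where
\[
X_j=\sum_i(1+|\gamma_i|)\one_{F_{ij}},\qquad F_{ij}=\{|t_i-j\theta_0|\le\theta_0(1+|\gamma_i|)\}.
\]
Let $\pi_j=\E e^{1+|\gamma_1|}\one_{F_{1j}}$. Then $\pi_j\le C'\theta_0$ and $\sum_j\pi_j\le C'$ with an absolute constant $C'$. By convexity,
\[
\E e^{X_j}-1\le e^{m\pi_j}-1\le\frac{\pi_j}{C'\theta_0}\bigl(e^{C'm\theta_0}-1\bigr).
\]
Markov's inequality for $e^{X_j}-1$ and a union bound give $\P(\max_jX_j\ge2C'm\theta_0)\le\theta_0^{-1}e^{-C'm\theta_0}$. This is small, because $\theta_0\ge\kappa/(2r^2)$ and $m\ge C_Kr^3$.

\emph{Step 3: the gain from translating.} We claim that on the good event
\begin{equation}\label{eq:gap}
\xi(\W_1,\ell)\le\xi(\W_0,\ell)-20\eps\qquad\text{for all }\ell\ge0.
\end{equation}
Let $w\in\W_0$, and let $\mu'a+v'$ be its translate. Put $\eta=\|v\|_2$ and $\eta'=\|v'\|_2$. Then $\mu'=\mu+\eps\nu\in[q/2,3r]$, $0\le\eta'-\eta\le\eps$ and $\eta'\le2\eps$. Let
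\[
p=\one-\mu t-\eta\gamma,\qquad p'=\one-\mu't-\eta'\gamma,\qquad\bar p_i=\min\{p'_i,2\}.
\]
By (b), $\|p'-\bar p\|_2\le C_K\sqrt n\,\eps^2$. Number the indices so that $p'$ is nonincreasing. By rearrangement, the maximum in $\Psi:=\Psi_\ell(\bar p)$ is attained at a nonincreasing $\alpha\in\A$. Since $p\ge\bar p+\eps\nu t+(\eta'-\eta)\gamma$,
\begin{equation}\label{eq:step}
\Psi_\ell(p)\ge\Psi_\ell(p')-C_K\sqrt n\,\eps^2+\eps\nu\ip\alpha t+(\eta'-\eta)\ip\alpha\gamma.
\end{equation}

We show next that $\alpha$ is well spread. The inequality $\ip{\alpha'}{\bar p}-\ell\|\alpha'\|_\infty\le\Psi\|\alpha'\|_2$ holds for all $\alpha'\ge0$, with equality at $\alpha$. Slightly decreasing $\alpha_1$ gives $\Psi\alpha_1\le\bar p_1\le2$. Slightly increasing a coordinate $\alpha_i<\alpha_1$ gives $\bar p_i\le\Psi\alpha_i$. Hence $\alpha_i\ge\alpha_1/4$ whenever $\bar p_i\ge1/2$. By (a) there are at least $4c_1n$ such indices, so $\|\alpha\|_1\ge c_1n\alpha_1$. Using $1\le\alpha_1\|\alpha\|_1$ and the second part of (a), we obtain
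\[
\|\alpha\|_1\ge\sqrt{c_1n},\qquad\ip\alpha t\ge\frac{c_2}{2r}\|\alpha\|_1.
\]

Fix $j$ and let $x=t_j+(\eta'/\mu')\gamma_j$. As $\eta'/\mu'\le\theta_0$, the sets $\{1,\dots,j\}$ and $\{i:t_i\le x\}$ differ only in indices with $|t_i-x|\le\theta_0|\gamma_i|$. So (c) and (d) give $\sum_{i\le j}(\gamma_i+\eps)\ge-C_Kn\eps$ for every $j$. Summation by parts yields
\[
\ip\alpha\gamma\ge-\eps\|\alpha\|_1-C_Kn\eps\alpha_1\ge-C_K\eps\|\alpha\|_1.
\]
We insert these bounds into \eqref{eq:step} and recall that $\nu/r=\eps/\kappa$. For small enough $\kappa$,
\[
\Psi_\ell(p)-\Psi_\ell(p')\ge\eps^2\Bigl(\Bigl(\frac{c_2}{2\kappa}-C_K\Bigr)\|\alpha\|_1-C_K\sqrt n\Bigr)\ge\sqrt n\,\eps^2\ge24\eps.
\]
As $\ip g{v'}\ge\ip gv-4\eps$ by (b), this proves \eqref{eq:gap}.

\emph{Step 4: choice of the level.} The function $\bar\xi(\ell)=\E[\xi(\W_0,\ell)\mid t]$ is continuous and decreases to $-\infty$. Let $\ell=\ell(t)$ be the smallest $\ell\ge0$ with $\bar\xi(\ell)\le10\eps$. Given $t$, the variable $\xi(\W_0,\ell)$ is an $\eps/2$-Lipschitz function of $(\gamma,g)$. So $|\xi(\W_0,\ell)-\bar\xi(\ell)|<10\eps$, except with probability $2e^{-200}$.

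By \eqref{eq:gap}, $\xi(\W_1,\ell)<0$ with probability at least $0.94$. Lemma \ref{lem:comp}.2 gives $\min_{\W_1}L\le\ell$ with probability at least $0.88$. If $\ell=0$, then $\min_{\W_0}L\ge\ell$ trivially. If $\ell>0$, then $\bar\xi(\ell)=10\eps$, and Lemma \ref{lem:comp}.1 gives $\min_{\W_0}L>\ell$ except with conditional probability $4e^{-200}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo:low}.2}]
We may assume that $b\ge1$. We use $J,N,M,\bar h$ with $q=r$ and $\eta=0$. Since $n\ge K^{-1}\log d$ is large, with probability at least $0.99$ we have $cn\le N\le Cn$, $M/(R\sqrt N)\le C'\tau$ and $\|\bar h\|_2\le2\sqrt d$, where $C'$ is absolute. Then \eqref{eq:linear} and \eqref{eq:cone} give
\begin{equation}\label{eq:slope}
L(w)-L(ra)\ge-C\sqrt n\,(\tau\sqrt s+\sqrt d)\|v\|_2\ge-C_K\sqrt{nd}\,\|v\|_2\qquad(w\in\rho B_1).
\end{equation}

Let $T$ consist of the $b$ indices $j>s$ with the largest $\bar h_j$, and put $u=\one_T/\sqrt b$. If $C_2$ is large, the expected number of $j>s$ with $\bar h_j\ge C'\tau+1$ is at least $100b$. So with probability at least $0.99$ all $j\in T$ have this property. For $\eps=\kappa\sqrt{b/n}$ with small $\kappa=\kappa(K)$, let
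\[
w'=(r-\eps\sqrt b/R)\,a+\eps u.
\]
Since $b\le D_\rho\le Kn$ and $\sqrt b\le\rho$, we have $\eps\le1/2$ and $w'\in\rho B_1$.

We apply $[p-x]_+\le[p]_+-x\one\{p>0\}+[|x|-|p|]_+$ with $p=1-rt_i$ and $x=y_i\ip{\tilde x_i}{w'-ra}$. Here $|x|\le\eps rt_i+\eps|\ip{h_i}u|\le\eps(1+|\ip{h_i}u|)+|p|/2$. Summing over $i$ gives
\[
L(w')-L(ra)\le\eps\sqrt b\,M/R-\eps\sqrt N\ip{\bar h}u+Q\le-\eps\sqrt{Nb}+Q,
\]
where $Q=\sum_i\bigl[\eps(1+|\ip{h_i}u|)-|1-rt_i|/2\bigr]_+$.

Conditionally on $J$ and $H$, the vector $u$ is fixed, and $rt_i$ has density at most $C$ for $i\in J$ and at most $C/r$ for $i\notin J$. Hence
\[
\E Q\le C\eps^2\,\E\Bigl(\sum_{i\in J}(1+\ip{h_i}u^2)+\frac1r\sum_{i\notin J}(1+\ip{h_i}u^2)\Bigr).
\]
Given $J$, the vectors $h_i-\bar h/\sqrt N$ for $i\in J$ and $h_i$ for $i\notin J$ are independent of $\bar h$, and hence of $u$. So the right side is at most $C\eps^2(n+\E\ip{\bar h}u^2)$. As $u\in\rho B_1\cap B_2$, \eqref{eq:width} and concentration give $\E\ip{\bar h}u^2\le CD_\rho\le CKn$. Thus $Q\le C_Kn\eps^2$ with probability at least $0.99$.

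For small $\kappa$ we conclude that $L(w')-L(ra)\le-c_Kb$. By \eqref{eq:slope}, every minimizer has $\|v\|_2\ge c_Kb/\sqrt{nd}$. Since $b/\sqrt{nd}\le\sqrt K$ and $R\ge\sqrt s/2$, the claim follows from \eqref{eq:convert}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo:low}.3}]
The idea is related to the use of the Dvoretzky--Milman theorem in \cite{DMS}. Fix an index $j$ with $a_j=0$. Let $U$ be the set of those $u\in\frac13(\rho B_1\cap B_2)$ that vanish at $j$ and on the support of $a$. Put $q=C_1m/(3D_\rho)\le r/3$ and $\W=qa+e_j/3+U$. This is a convex subset of $\rho B_1$ on which $\mu=q$ and $1/3\le\|v\|_2\le1$. So $\err\ge c\min\{1,1/q\}$ on $\W$, and it suffices to find a zero of $L$ in $\W$.

We have $\xi(\W,0)\le Y-g_j/3-\sup_U\ip gu$, where $Y^2=\sum_i[1+|\gamma_i|-qt_i]_+^2$ and $\E Y^2\le Cm/q=3CD_\rho/C_1$. The set $U$ involves at least $d/4$ coordinates, and $D_\rho\ge\log d$ is large. By \eqref{eq:width}, $g_j/3+\sup_U\ip gu\ge c\sqrt{D_\rho}$ with probability at least $0.9$. For large $C_1$ we get $\P(\xi(\W,0)\ge0)\le1/4$, and Lemma \ref{lem:comp}.2 applies.
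\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo:fano}}]
We use a lifted family as in \cite{CMY}, but we vary its support and argue by Fano's inequality. Let $b=\lceil k/32\rceil\le\min\{k,d/16\}$. By \cite[Lemma 10.12]{FR}, there is a family $\mathcal F$ of at least $((d-1)/(4b))^{b/2}$ subsets of $\{2,\dots,d\}$ of size $b$, any two of which share fewer than $b/2$ elements. So $\log|\mathcal F|\ge cD(k)$. The unit vectors
\[
a_T=\sqrt{1-\theta^2}\,e_1+\theta\one_T/\sqrt b\qquad(T\in\mathcal F)
\]
are $\theta$-separated and have the required sparsity and norm.

Let $T$ be uniform on $\mathcal F$. Given that the first coordinate of $\tilde x_i$ equals $x$, the label $y_i$ differs from $\sgn x$ with probability at most $e^{-x^2/(8\theta^2)}$. The entropy of a Bernoulli variable with parameter $p$ is at most $2\sqrt p$. So the conditional entropy of $y_i$ given $\tilde x_i$ is at most $2\E e^{-\gamma_1^2/(16\theta^2)}\le6\theta$. As $T$ is independent of the points, its mutual information with the data is at most $6m\theta$. An error below $\theta/2$ identifies $T$. By Fano's inequality this happens with probability at most $(6m\theta+\log2)/\log|\mathcal F|\le1/2$.
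\end{proof}

\section{$\ell_1$-SVM with a constraint on the average margin}\label{sec:4}

The exponent $2/3$ comes from a conflict. A large $r$ reduces the bias, but it also weakens the effect of the $\ell_1$-constraint. The conflict disappears if one prescribes the average margin and asks only for correct signs:
\begin{equation}\label{eq:LP}
\min_{w\in\R^d}\|w\|_1\quad\text{subject to}\quad y_i\ip{x_i}{w}\ge0\ \ (1\le i\le m),\qquad\sum_{i=1}^my_i\ip{x_i}{w}=m.
\end{equation}
This program is due to Plan and Vershynin \cite{PV1}, who proved the decay $m^{-1/5}$ up to logarithms, uniformly in $a$. For a fixed $a$ we obtain the optimal bound. Let $\sigma_s(a)$ be the $\ell_1$-distance from $a$ to the set of $s$-sparse vectors.

\begin{theo}\label{theo:LP}
Let $\|a\|_2=1$ and $1\le s\le d$. With probability at least $1-Ce^{-cD(s)}$, every solution $w$ of \eqref{eq:LP} satisfies
\[
\err(w)\le C\Bigl(\frac{s\log(ed/s)}{m}+\frac{\sigma_s(a)}{\sqrt s}\Bigr).
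\]
\end{theo}

\begin{remark}
For $s$-sparse vectors with $s\ge2$ this matches Theorem \ref{theo:fano} with $k=s$. For $s=\min\{\lceil r_0^2R^2\rceil,d\}$ it gives the minimax rate of Corollary \ref{cor:minimax}. So \eqref{eq:LP} is optimal on both classes, and it has no parameter to tune. Bounds of the same type, with additional logarithms and also uniform in $a$, were proved by Chen and Maleki \cite{CM} for hard thresholding with a given sparsity level.
\end{remark}

\begin{proof}
Put $n'=C'D(s)$ with a large constant $C'$. We may assume that $n'\le m/8$. Rescale the solutions so that the equality constraint reads $\sum_iy_i\ip{\tilde x_i}{w}=\sum_it_i$. Then $a$ is feasible, so $u=w-a$ satisfies $\|u\|_1\le2\sqrt s\|u\|_2+2\sigma_s(a)$. Also $\err(w)\le2\|u\|_2$. We may therefore assume that $\|u\|_2>\sigma_s(a)/\sqrt s$. Then
\[
u/\|u\|_2=\lambda a+z\in4\sqrt s\,B_1\cap B_2,\qquad z\perp a.
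\]
Let $V$ be the projection of $4\sqrt sB_1\cap B_2$ onto $a^\perp$. Projecting does not increase the Gaussian width, so $\sup_{z\in V}|\ip gz|\le C\sqrt{D(s)}$ with probability at least $1-Ce^{-cD(s)}$. The remaining events also have at least this probability.

The equality constraint gives $\lambda\sum_it_i=-\ip{\sum_ih_i}{z}$. As $\sum_it_i\ge m/2$, we get $|\lambda|\le C\sqrt{D(s)/m}\le1/2$, and hence $\|z\|_2\ge1/2$.

The set $I=\{i:t_i\le n'/m\}$ has at least $cn'$ elements. Let $H_I$ and $\gamma_I$ be the corresponding parts of $H$ and $\gamma$. For $z\in V$ with $\|z\|_2\ge1/2$,
\[
\|z\|_2\,\|[\gamma_I]_+\|_2-|\ip gz|\ge\sqrt{|I|}/4-C\sqrt{D(s)}>\sqrt{|I|}/8.
\]
By Lemma \ref{lem:gordon}, $\|[-H_Iz]_+\|_2\ge\sqrt{|I|}/8$ for all such $z$. On the other hand, the sign constraints give $-\ip{h_i}{z}\le t_i(1/\|u\|_2+1/2)$. Hence $1/8\le(n'/m)(1/\|u\|_2+1/2)$, and so $\|u\|_2\le16n'/m$.
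\end{proof}

\section{Discussion}

For Gaussian data with correct labels, the worst-case error of the $\ell_1$-SVM is now known up to constants, both on $\ell_1$-balls for each $r\ge1$ and on sparse vectors for the best $r$. The method is minimax optimal on the first class and, in high dimensions, not on the second.

Our upper bounds concern a fixed classifier, and we have not proved versions that are uniform in $a$. The lower bounds for \eqref{eq:svm} allow $r$ to depend on $a$ but not on the data. Finally, the proofs use the Gaussian distribution and the absence of label noise. It would be interesting to know whether the exponent $2/3$ persists for other designs, and how much noise it tolerates.

\end{document}
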